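\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\title{On forking and definability of types beyond dp-minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterise the countable NIP theories in which every definable partial type has a definable completion, and show that in these theories definable types are dense among non-forking types. Every $\omega$-categorical NIP theory is one of them.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

This paper carries the density theorem of Simon and Starchenko \cite{SS} over to NIP theories of arbitrary dp-rank. A theory has \emph{density of definable types} if every formula which does not fork over a model $M$ belongs to a global $M$-definable type. In \cite{SS} this is established for dp-minimal theories with a weak form of Skolem functions, called property (D). We work instead with a single hypothesis, property (N), which asks that every interpretable quasi-order with no minimal element carry a non-realised definable type. An NIP theory has (N) exactly when all its definable partial types have definable completions, and it then has density of definable types (Theorem \ref{th_main}). Our second main result is that every $\omega$-categorical NIP theory has (N) (Theorem \ref{th_omega}).

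We draw two further consequences. Under (D), it is enough to complete partial types in one variable (Corollary \ref{cor_one}). In a countable $\omega$-categorical NIP structure, a set is externally definable if and only if its orbit under the automorphism group has finite VC-dimension (Corollary \ref{cor_ext}).

\smallskip
We fix a countable complete NIP theory $T$ with monster model $\U$, and $M$ always denotes a small model. We work in $T^{eq}$, except that ``one variable'' means one variable of the home sort.

Global partial types are taken to be consistent and deductively closed. Such a partial type $\pi(x)$ is \emph{$M$-definable} if $\{b:\psi(x,b)\in\pi\}$ is an $M$-definable set for every formula $\psi(x,y)$. Equivalently, the negations of its formulas form a proper \emph{definable ideal}. It \emph{decides} $\phi(x,y)$ if it contains each instance of $\phi$ or its negation. We identify a definable type over $M$ with its $M$-definable global extension. It is \emph{non-realised} if it contains $x\neq c$ for all $c$.

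\smallskip
Background on NIP can be found in \cite{Guide}. We freely extract mutually indiscernible sequences from given infinite sequences by Ramsey's theorem and compactness. Recall also that NIP formulas are \emph{low}: for each $\phi(x,y)$ there is $k$ such that, for any indiscernible sequence $(b_i)$, the set of all $\phi(x,b_i)$ is consistent as soon as $k$ of them are. The other results that we use are the following.

\begin{fact}[\cite{CK}; see also {\cite[Section 2]{Kap}}]\label{f_fork}
(i) A formula forks over $M$ if and only if it divides over $M$. A global type does not fork over $M$ if and only if it is $M$-invariant.

(ii) Every $q\in S(M)$ has a global extension $w$, finitely satisfiable in $M$, such that $\tp(C/Mb)$ does not fork over $M$ whenever $C\supseteq M$ and $b\models w|C$.

(iii) Let $(b_i)_{i<\omega}$ be a Morley sequence of such a $w$ over $M$ and $\phi(x,y)\in L(M)$. If $\{\phi(x,b_i):i<\omega\}$ is consistent, then $\phi(x,b_0)$ does not fork over $M$.
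\end{fact}

\begin{fact}[The definable $(p,q)$-theorem, \cite{Kap}]\label{f_pq}
If $\phi(x,y)\in L(M)$ and $\phi(x,d)$ does not fork over $M$, then $\{\phi(x,d'):d'\models\theta\}$ is consistent for some $\theta(y)\in\tp(d/M)$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.30, Corollary 3.32]{Distal}}]\label{f_cofin}
Let $I+K+J$ be indiscernible, with $I$ and $J$ infinite and without endpoints. Suppose that $I+J$ is indiscernible over a countable set $C$. Then $I+K+J$ becomes indiscernible over $C$ once countably many terms are removed from $K$.
\end{fact}

We say that a set $V$ \emph{cuts} a set $W$ if $W\cap V$ and $W\setminus V$ are both non-empty.

\begin{fact}[Shelah; see {\cite[Lemma 6.7.9]{Hodges}}]\label{f_tree}
Let $\mathcal V$ be a family of subsets of a non-empty set. Suppose that every non-empty finite Boolean combination of members of $\mathcal V$ is cut by a member of $\mathcal V$. Then for every $N$ there are $V_1,\ldots,V_N\in\mathcal V$ and points $z_0,\ldots,z_N$ with $z_i\in V_j\iff i<j$.
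\end{fact}

\section{The main theorem}

Say that $T$ has \emph{property (N)} if, for every model $M$, every non-empty $M$-definable set which admits an $M$-definable quasi-order with no minimal element carries a non-realised $M$-definable type.

Nothing is asked of the type beyond being non-realised. In particular it need not descend in the quasi-order.

\begin{lemma}\label{l_partial}
If $\phi(x,d)$ does not fork over $M$, then it belongs to an $M$-definable partial type.
\end{lemma}
\begin{proof}
The first step is the argument of \cite{BK} and \cite[Section 3]{Kap}, arranged as in \cite{BKR}.

\smallskip\noindent
\underline{Step 1}: Let $q=\tp(d/M)$, take $w$ as in Fact \ref{f_fork}(ii), and let $(b_i)_{i<\omega+\omega}$ be a Morley sequence of $w$ over $M$. Let $\tau_n(x,y_0,\ldots,y_{n-1})$ say that $\phi(x,y_j)$ holds exactly for even $j$. By NIP there is a largest $n\geq1$ such that
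\[\{\phi(x,b_i):i<\omega\}\cup\{\tau_n(x,b_\omega,\ldots,b_{\omega+n-1})\}\]
is consistent. As $n+2$ fails, compactness and indiscernibility show that for all large $k$ the formula $\bigwedge_{i<k}\phi(x,b_i)\wedge\tau_n(x,b_{k+1},\ldots,b_{k+n})$ is consistent and implies $\phi(x,b_k)$. Fix such a $k$ which also witnesses lowness of $\phi(x,y)\wedge\tau_n(x,z)$.

The type of $(b_{k+1},\ldots,b_{k+n})$ over $Mb_{\leq k}$ is finitely satisfiable in $M$. We may therefore replace this tuple by one from $M$, and obtain $\chi(x)\in L(M)$ such that $\chi(x)\wedge\bigwedge_{i<k}\phi(x,b_i)$ is consistent and implies $\phi(x,b_k)$. By lowness and Fact \ref{f_fork}(iii), $\chi(x)\wedge\phi(x,d)$ does not fork over $M$.

For a $k$-tuple $c$, write $V_c$ for $\chi(x)\wedge\bigwedge_{i<k}\phi(x,c_i)$. Set $r=\tp(b_{<k}/M)$ and $\Pi=\{V_c:c\models r\}$. Any $M$-invariant type containing $\chi(x)\wedge\phi(x,d)$ contains $\Pi$, so $\Pi$ is consistent. Next, $\tp(b_{<k}/Mb_k)$ extends to a global $M$-invariant type. If $B$ is a finite set of realisations of $q$ and $c$ realises this type over $Mb_kB$, then $V_c$ implies $\phi(x,b)$ for all $b\in B$. Hence $\Pi$ implies $\phi(x,d)$, and $\Pi$ is \emph{directed}: any finitely many of its members are implied by a single one.

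\smallskip\noindent
\underline{Step 2}: Call $W\in L(M)$ \emph{positive} if it is consistent with $\Pi$. We claim that there are a positive $W$ and $\theta\in r$ such that $\Pi\cup\{W\}$ implies $V_m$ for all $m\in\theta(M)$.

Suppose not. We find $m_1,m_2,\ldots$ in $M$ such that, for each $l$, all $2^l$ conjunctions $W_\sigma$ of $V_{m_1},\ldots,V_{m_l}$ and their negations are positive. This contradicts NIP.

Assume that $m_1,\ldots,m_l$ are given. For $c\models r$, the conjugates of $W_\sigma\wedge V_c$ over $M$ are jointly consistent, so this formula does not fork over $M$. By Fact \ref{f_pq} there is $\theta\in r$ such that $W_\sigma\wedge V_m$ is positive for all $\sigma$ and all $m\in\theta(M)$. By directedness and compactness there is $\theta'\in r$ such that any $2^l$ formulas $V_{c'}$ with $c'\models\theta'$ are implied by one $V_c$ with $c\models\theta$. Our assumption gives, for each $\sigma$, some $m_\sigma\in\theta'(M)$ with $W_\sigma\wedge\neg V_{m_\sigma}$ positive. Choose $m_{l+1}\in\theta(M)$ such that $V_{m_{l+1}}$ implies every $V_{m_\sigma}$. Then $W_\sigma\wedge V_{m_{l+1}}$ and $W_\sigma\wedge\neg V_{m_{l+1}}$ are positive for all $\sigma$. The claim follows.

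\smallskip\noindent
\underline{Step 3}: Take $W$ and $\theta$ as in the claim, and strengthen $\theta$ so that $W\wedge V_c$ is consistent whenever $c\models\theta$. Given $m,m'\in\theta(M)$, there is $c\models r$ such that $W\wedge V_c$ implies $V_m\wedge V_{m'}$. By elementarity there is such a $c$ in $\theta(M)$. Thus $\{W\wedge V_c:c\models\theta\}$ is directed, in $M$ and hence in $\U$. The formulas implied by one of its members form an $M$-definable partial type. It contains $\Pi$, and so contains $\phi(x,d)$.
\end{proof}

The next lemma gives two ways of lowering VC-dimension. Let $Z$ be a compact space and $(V_e)_{e\in E}$ a family of pairwise distinct clopen subsets. A \emph{$k$-cell} is an intersection of $k$ sets, each of which is some $V_e$ or its complement. For non-empty $Z'\subseteq Z$, let $\dim Z'$ be the largest $d$ for which there are $e_1,\ldots,e_d$ all of whose $2^d$ cells meet $Z'$.

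\begin{lemma}\label{l_drop}
Assume that $\dim Z=d$ with $1\leq d<\omega$.

(i) Let $k=2^d(d-1)+1$. If $C$ is minimal among the non-empty $k$-cells, then $\dim C<d$.

(ii) Let $\mathcal D$ be a non-principal ultrafilter on $E$. Let $\partial Z$ be the set of $z\in Z$ such that every $d$-cell containing $z$ is cut by $V_e$ for $\mathcal D$-almost all $e$. Then $\partial Z$ is closed and non-empty, and $\dim\partial Z<d$.
\end{lemma}
\begin{proof}
(i) This is the argument of Chen, Cheng and Tang \cite{CCT}, which is also used in \cite{BKS}. Write $C=C_1\cap\cdots\cap C_k$ with the $C_i$ being $1$-cells. Suppose that the cells $W_\sigma$, $\sigma\in2^d$, of some $e_1,\ldots,e_d$ all meet $C$. As $\dim Z=d$, each $C_i$ fails to cut some $W_\sigma$, and must then contain it. By the choice of $k$, one $W_\sigma$ is contained in $d$ of the $C_i$. Replacing these by the $d$ conditions which define $W_\sigma$ shows that $C\cap W_\sigma$ is a $k$-cell. It is non-empty and properly contained in $C$, a contradiction.

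(ii) The complement of $\partial Z$ is the union of the $d$-cells which almost no $V_e$ cuts, so it is open. If it were all of $Z$, finitely many such cells would cover $Z$, and almost every $V_e$ would be a union of some of them. This is impossible, because the $V_e$ are distinct and $\mathcal D$ is non-principal. Finally, if all $2^d$ cells of some $e_1,\ldots,e_d$ met $\partial Z$, then a single $V_e$ would cut all of them, giving $\dim Z>d$.
\end{proof}

Let $P$ be a non-empty definable quasi-order with no minimal element. Call a definable $W\subseteq P$ \emph{null} if for every $p\in P$ there is $p'\leq p$ such that no $w\in W$ satisfies $w\leq p'$. The null sets form a proper definable ideal. Singletons are null, since $P$ has no minimal element.

\begin{thm}\label{th_main}
For a countable NIP theory $T$, the following are equivalent:

(i) $T$ has property (N);

(ii) for every model $M$, every $M$-definable partial type extends to a complete $M$-definable type.

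\noindent
If they hold, then every formula which does not fork over a model $M$ belongs to a complete $M$-definable type.
\end{thm}
\begin{proof}
The last assertion follows from (ii) and Lemma \ref{l_partial}. For (ii)$\Rightarrow$(i), take a definable type on $P$ which contains no null set.

Assume (i). It suffices to extend a given $M$-definable partial type $\pi(x)$ to one which decides a given $\phi(x,y)\in L$. Indeed, we can then treat the countably many formulas in turn and take the union.

Let $E$ be the quotient of the sort of $y$ by the $M$-definable equivalence relation ``$\phi(x,y)\leftrightarrow\phi(x,y')$ belongs to $\pi$''. Let $Z\subseteq S_x(M)$ be the set of completions of $\pi|M$. Each $e\in E(M)$ determines a clopen set $V_e\subseteq Z$, and these sets are distinct. By NIP, $d=\dim Z$ is finite. If $d=0$, then $\pi$ decides $\phi$. So, by induction, it is enough to find a definable extension of $\pi$ of smaller dimension when $d\geq1$.

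Let $k$ be as in Lemma \ref{l_drop}(i), and let $P\subseteq E^k\times2^k$ be the set of codes for non-empty $k$-cells. Both $P$ and the quasi-order of inclusion on it are $M$-definable, because $\pi$ is.

\smallskip\noindent
\underline{Case 1}: $P$ has a minimal element. Then it has one in $M$. Adding the corresponding formula to $\pi$ gives an $M$-definable partial type, whose dimension is smaller by Lemma \ref{l_drop}(i).

\smallskip\noindent
\underline{Case 2}: $P$ has no minimal element. By (N), $P$ carries a non-realised $M$-definable type. One of its coordinates is a non-realised $M$-definable type $q$ on $E$.

For $e\in E(\U)$, write $V_e$ also for a corresponding instance of $\phi$. Let $\pi'$ consist of the formulas $\psi(x,b)$ such that
\[\pi\cup\{V_e\mathbin\triangle V_{e'}\}\vdash\psi(x,b)\qquad\text{for }(e,e')\models(q\otimes q)|Mb.\]
The displayed implication is an $M$-definable condition on $(e,e',b)$, and $q\otimes q$ is $M$-definable. So membership in $\pi'$ is $M$-definable. Clearly $\pi'$ contains $\pi$ and is deductively closed. It is consistent because $q\otimes q$ contains $e\neq e'$.

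Let $W\in L(M)$ be consistent with $\pi'$. For $(e,e')\models(q\otimes q)|M$, the formula $W\wedge(V_e\mathbin\triangle V_{e'})$ is consistent with $\pi$. Hence, modulo $\pi$, one of $V_e,V_{e'}$ meets $W$ and one of their negations meets $W$. As $e$ and $e'$ both realise $q|M$, the formula ``$V_e$ cuts $W$ modulo $\pi$'' belongs to $q$.

Now let $\mathcal D$ be an ultrafilter on $E(M)$ containing the sets in $q|M$. It is non-principal, and we have shown that the completions of $\pi'|M$ lie in $\partial Z$. Lemma \ref{l_drop}(ii) finishes the proof.
\end{proof}

Density of definable types was obtained by Dolich \cite{Dol} for o-minimal expansions of fields, by Cotter and Starchenko \cite{CotStar} for unpackable VC-minimal theories, by Simon and Starchenko \cite{SS} for dp-minimal theories with (D), and recently by Laskowski \cite{Las} for monadically NIP theories. All these theories are dp-minimal. For NIP theories in general, Fact \ref{f_pq} gives a weaker conclusion.

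Some hypothesis beyond NIP is needed. Consider the tree $M=2^{<\omega}$ with its order and the relation $|x|\leq|y|$. It is interpretable in $\Q_2$, hence NIP. If $d$ is non-standard, the conjugates of the formula $|x|\geq|d|$ over $M$ form a chain, so this formula does not fork over $M$. A type containing it determines an infinite branch of $M$. No branch is definable, because the stabiliser of a finite set fixes none.

\smallskip
Recall from \cite{SS} that $T$ has \emph{property (D)} if, for every set $A$ of real elements, each consistent formula over $A$ in one variable lies in an $A$-definable complete type over $A$. Theories with definable Skolem functions have (D). The induction on the number of variables in \cite{SS} uses dp-minimality at every step. For the problem of completing definable partial types, NIP is enough.

\begin{cor}\label{cor_one}
Assume that $T$ has (D) and that, for every model $M$, every $M$-definable partial type in one variable extends to a complete $M$-definable type. Then $T$ has (N), and hence density of definable types.
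\end{cor}
\begin{proof}
Let $P$ be a non-empty $M$-definable quasi-order with no minimal element. Choose an $M$-definable map $f:X\to P$ whose image is not null, with $X$ a set of real $n$-tuples and $n$ minimal. Then $n\geq1$. Let $F_a$ be the image of the tuples in $X$ with first coordinate $a$. By minimality $F_a$ is null for all $a\in M$, hence for all $a\in\U$.

The unary definable sets $W$ for which $\bigcup_{a\in W}F_a$ is null form a proper $M$-definable ideal. By hypothesis there is $a$ such that $\tp(a/M)$ is definable and contains no set from this ideal. Let $F$ be the $M$-definable set with $F(M)=F_a\cap P(M)$.

We find a non-empty $Ma$-definable subset of $P$ which is disjoint from $M$. If $F$ is null, then $\{a':F_{a'}\subseteq F\}$ is in the ideal, so $F_a\setminus F$ will do. Otherwise there is $p_0\in P(M)$ such that every $p\leq p_0$ lies above an element of $F$. Then take the set of $p\leq p_0$ which lie above no element of $F_a$. It is non-empty since $F_a$ is null, and it misses $M$ since $F(M)\subseteq F_a$.

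Pull this set back to real tuples and apply (D) to one coordinate at a time. We obtain a tuple $b$, representing an element of the set, such that $\tp(ab/M)$ is definable. The type of that element over $M$ is definable and non-realised.
\end{proof}

For example, let $T=Th(\Q_p)$ and let $\pi$ be an $M$-definable partial type in one variable. After inverting $x$ if necessary, $\pi$ is consistent with $v(x)\geq0$. The balls in the valuation ring which are consistent with $\pi$ form an upward closed definable family, and each member has a maximal proper sub-ball in the family. In $\Q_p$, and hence in $M$, such a family contains all small balls around some point $a$. Every type over $M$ which contains these balls is definable, by quantifier elimination. So in $Th(\Q_p)$ all definable partial types have definable completions. For those generated by a definable directed family, this is due to And\'ujar Guerrero and Johnson \cite{AGJ}.

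\section{The $\omega$-categorical case}

To verify (N) we have to produce non-realised definable types, and we find them at cuts of definable linear orders. Simon \cite{Linear} showed that op-dimension, in the sense of Guingona and Hill \cite{GH}, is witnessed by independent linear orders, which are definable when $T$ is $\omega$-categorical. We need orders which are moreover tied to a maximal family of formulas, so we give the construction in full. Lemmas \ref{l_jump}--\ref{l_orders} are variants of the results of \cite[Section 5]{Linear}. The use of a maximal family comes from there.

\smallskip
Fix an infinite $\emptyset$-definable set $X$, whose elements we call \emph{points}. A \emph{grid} for a family of $L$-formulas $(\phi_\alpha(x,y_\alpha))_{\alpha<\mu}$ is a family of sequences $(S_\alpha)_{\alpha<\mu}$ with the following property. Whenever a final segment is chosen in each $S_\alpha$, there is a point $c$ such that, for every $\alpha$, $\phi_\alpha(c,s)$ holds exactly for the terms $s$ of that segment.

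By compactness, a family has a grid of infinite sequences if and only if each finite subfamily has grids of arbitrarily long finite sequences. By NIP, each formula occurs boundedly often in such a family. We may therefore fix a countable family $\bar\phi=(\phi_\alpha)_{\alpha<\mu}$ which has an infinite grid and is \emph{maximal}: no formula can be appended to it, not even one which already occurs.

Next let $\bar m=(m_\alpha)_{\alpha<\mu}$ be natural numbers, and let the terms of $S_\alpha$ be tuples $s=(s^\tau)_{\tau\in2^{m_\alpha}}$. A point $c$ is \emph{inside} $s$ if $\phi_\alpha(c,s^\tau)$ holds for all $\tau$, and \emph{outside} $s$ if it holds for none. It is inside, or outside, a sequence if it is so for every term. The family $(S_\alpha)$ is an \emph{$\bar m$-thick grid} if:

\smallskip
$\bullet$ for any choice of final segments, some point is inside those segments and outside their complements;

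$\bullet$ there are points $f_{\alpha,l}$, $l<m_\alpha$, such that for every term $s$ of $S_\alpha$ and every $\tau$, we have $\phi_\alpha(f_{\alpha,l},s^\tau)\iff\tau(l)=1$.

\smallskip
By NIP each $m_\alpha$ is bounded. The existence of an infinite $\bar m$-thick grid again depends only on finite fragments, and is preserved when $\bar m$ decreases. Choosing the $m_\alpha$ one after the other, we fix $\bar m$ such that there is an infinite $\bar m$-thick grid and no single $m_\alpha$ can be increased.

Let $A$ be the set of the points $f_{\alpha,l}$. By extraction we may assume that the $S_\alpha$ are mutually indiscernible over $A$, and that $S_\alpha=I_\alpha+J_\alpha$ with both parts ordered like $\Q$. We may also assume that we have a point $a$ outside every $I_\alpha$ and inside every $J_\alpha$, such that all the $I_\alpha$ and $J_\alpha$ are mutually indiscernible over $Aa$. Let $B=A\cup\bigcup_\alpha S_\alpha$ and $p=\tp(a/B)$.

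\smallskip
In the next two lemmas we fix $\alpha$. We write $\phi,I,J$ for $\phi_\alpha,I_\alpha,J_\alpha$, and $H$ for $(S_\beta)_{\beta\neq\alpha}$. A \emph{filling} (in direction $\alpha$) is a sequence $K$ such that $I+K+J$ and the sequences of $H$ are mutually indiscernible over $A$. A point \emph{splits} $H$ if each $S_\beta$, $\beta\neq\alpha$, can be written as $S_\beta'+S_\beta''$, with both parts infinite and without endpoints, so that the point is outside $S_\beta'$ and inside $S_\beta''$. A formula \emph{jumps} on a sequence if it is false on an infinite subsequence and true on a later infinite subsequence.

\begin{lemma}\label{l_jump}
Let $S$ be a sequence such that $S$ and the sequences of $H$ are mutually indiscernible over $A$, and let the point $c$ split $H$.

(i) Let $S',S''$ be disjoint convex parts of $S$, and suppose that some $\phi(c,y^\tau)$ jumps on $S'$. Then no formula $\psi(c,y)$ whose other parameters lie in $A\cup H\cup(S\setminus(S'\cup S''))$ jumps on $S''$.

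(ii) Let $K'<K''$ be intervals of $S$ ordered like $\Q$, with $c$ outside $K'$ and inside $K''$. Then $c$ is outside all but finitely many terms before $K'$, and inside all but finitely many terms after $K''$.

(iii) Suppose that $S=I+K+J$ and that $c$ is outside $I$ and inside $J$. If every $\phi(c,y^\tau)$ is constant on an interval $K'\subseteq K$ ordered like $\Q$, then $c$ is inside $K'$ or outside $K'$.
\end{lemma}
\begin{proof}
(i) Suppose that $\psi(c,y)$ jumps on $S''$. Shrink each $S_\beta$, $\beta\neq\alpha$, to an interval around the cut of $c$ which contains no parameter of $\psi$. These intervals, $S'$ and $S''$ are mutually indiscernible over the parameters of $\psi$ other than $c$, and the relevant formula jumps on each of them. By mutual indiscernibility, they yield an infinite grid for $\bar\phi$ with $\psi$ appended, once the parameters are added to the terms of $S''$. This contradicts maximality.

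(ii) Suppose that infinitely many terms before $K'$ satisfy some $\phi(c,y^\tau)$. Divide $S$ in the middle of $K'$. Then $\neg\phi(c,y^\tau)$ jumps on the first part and $\phi(c,y^\tau)$ jumps on the second, contradicting (i). The other statement is proved in the same way.

(iii) Suppose that $\phi(c,y^\tau)$ is true and $\phi(c,y^{\tau'})$ is false on $K'$. Divide $S$ in the middle of $K'$. The first formula jumps on the first part and the second formula jumps on the second, contradicting (i).
\end{proof}

From now on, for a term $s$ in direction $\alpha$, we abbreviate $\phi_\alpha(x,s^{(0,\ldots,0)})$ to $\phi_\alpha(x,s)$. A sequence $K$ \emph{separates} the pair $(x,x')$ if $\phi_\alpha(x,k)\wedge\neg\phi_\alpha(x',k)$ holds for all $k\in K$.

\begin{lemma}\label{l_cross}
There are no realisations $x,x'$ of $p$ and infinite fillings $K^\circ,L^\circ$ such that $K^\circ$ separates $(x,x')$ and $L^\circ$ separates $(x',x)$.
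\end{lemma}
\begin{proof}
Suppose that there are. We show that $m_\alpha$ can be increased. By extraction, we may assume that $K^\circ$, $L^\circ$ and all the $I_\beta$ and $J_\beta$ (including $I$ and $J$) are ordered like $\Q$ and mutually indiscernible over $Axx'$. This replaces the thick grid by a conjugate over $A$, which is harmless. By Lemma \ref{l_jump}(iii), $x$ is inside $K^\circ$ and outside $L^\circ$, while $x'$ is outside $K^\circ$ and inside $L^\circ$.

\smallskip\noindent
\underline{Step 1}: \emph{We replace one of the two points by a family of points.}

Write $K^\circ=K^1+K^2$ with both parts ordered like $\Q$. Since $I+K^\circ+J$ and $H$ form a thick grid, there is a point $c$ outside $I+K^1$ and inside $K^2+J$ which splits each $S_\beta$, $\beta\neq\alpha$, at an irrational cut of $I_\beta$. By NIP and Lemma \ref{l_jump}(iii), there is an open interval $L'$ of $L^\circ$ such that $c$ is inside $L'$ or outside $L'$.

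If $c$ is outside $L'$, put $(b,K,L)=(x',K^2,L')$. If $c$ is inside $L'$, put $(b,K,L)=(x,L',K^1)$. In both cases $K$ and $L$ are fillings, and
\[c\text{ is inside }K\text{ and outside }L,\qquad b\text{ is outside }K\text{ and inside }L.\]
The $I_\beta$, $\beta\neq\alpha$, are mutually indiscernible over $A$ and the remaining sequences. So for every tuple $\eta=(\eta_\beta)_{\beta\neq\alpha}$ of irrational cuts of the $I_\beta$, there is a point $c_\eta$ which splits $H$ at $\eta$, is inside $K$ and $J$, and is outside $I$ and $L$.

\smallskip\noindent
\underline{Step 2}: \emph{There is $\sigma\in\Aut(\U/AHb)$ which maps $I$ onto $I+K$ and $L+J$ onto $J$, preserving their orders.}

We claim that $I+K$ is indiscernible over $AHJb$. As $I$ and $K$ are mutually indiscernible over that set, the truth value of a formula on an increasing tuple from $I+K$ depends only on how many entries lie in $I$. Suppose that it is not constant. Moving one entry from $I$ to $K$ and fixing the others, we get a formula $\psi(b,y)$ which jumps on a convex piece $S''$ made of a final segment of $I$ and an initial segment of $K$. We may choose $S''$ to avoid the parameters of $\psi$. But $\phi(b,y)$ jumps on a convex piece $S'$ made of a final segment of $K$ and an initial segment of $J$, which we may choose to avoid $S''$ and those parameters. Since $b$ splits $H$, this contradicts Lemma \ref{l_jump}(i).

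In the same way, $L+J$ is indiscernible over $AHIb$. Thus each of the pairs $(I+K,J)$ and $(I,L+J)$ is mutually indiscernible over $AHb$ and has the same type over $AHb$ as $(I,J)$. All these sequences are ordered like $\Q$, so $\sigma$ exists.

\smallskip\noindent
\underline{Step 3}: \emph{We iterate $\sigma$.}

Put $K_n=\sigma^n(K)$, $L_n=\sigma^n(L)$ and $c_{n,\eta}=\sigma^n(c_\eta)$. Then
\[\sigma^n(I)=I+K_0+\cdots+K_{n-1},\qquad L+J=L_0+\cdots+L_n+\sigma^n(J).\]
The point $b$ is outside every $K_j$ and inside every $L_j$. The point $c_{n,\eta}$ splits $H$ at $\eta$. It is inside $K_n$ and $\sigma^n(J)$, and outside $\sigma^n(I)$ and $L_n$. In particular it is outside $K_j$ for $j<n$ and inside $L_j$ for $j>n$.

Apply Lemma \ref{l_jump}(ii) to the sequences $\sigma^j(I+K+J)$ and $I+L+J$. It shows that $c_{n,\eta}$ is inside all but finitely many terms of $K_j$ for $j>n$, and outside all but finitely many terms of $L_j$ for $j<n$.

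Given finitely many pairs $(n,\eta)$, choose $k_j\in K_j$ and $l_j\in L_j$ avoiding these exceptions. Then $c_{n,\eta}$ is inside both $k_j$ and $l_{j+1}$ if $n\leq j$, and outside both if $n>j$. View $(k_j,l_{j+1})$ as a term indexed by $2^{m_\alpha+1}$, and take $b$ as the additional point $f_{\alpha,m_\alpha}$. Together with finite subsequences of the $I_\beta$, these terms give arbitrarily large finite fragments of a thick grid in which $m_\alpha$ has been increased by one. This contradicts the choice of $\bar m$.
\end{proof}

A \emph{strict weak order} is an asymmetric relation $<$ such that $x<x'$ implies $x<x''$ or $x''<x'$, for every $x''$. In other words, it is the pull-back of a strict linear order on a quotient.

\begin{lemma}\label{l_orders}
Assume that $T$ is $\omega$-categorical. Let $\alpha_1,\ldots,\alpha_n<\mu$ be distinct, and write $\phi_i$ for $\phi_{\alpha_i}$. There are a definable set $D\subseteq X$ and non-empty definable strict weak orders $<_1,\ldots,<_n$ on $D$ such that:

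(i) if $x_i<_ix_i'$ for each $i$, then some $x\in D$ satisfies $x_i<_ix<_ix_i'$ for each $i$;

(ii) if $F,F'\subseteq D$ are finite and non-empty and $F<_iF'$, then some instance of $\phi_i$ is true on $F$ and false on $F'$.
\end{lemma}
\begin{proof}
In each direction, being a filling is expressed by a set of $L(B)$-formulas on increasing tuples. For a finite set $\Delta$ of such formulas, a \emph{$\Delta$-sequence} in direction $\alpha_i$ is a sequence whose increasing tuples satisfy the formulas of $\Delta$ for that direction. Subsequences of $\Delta$-sequences are $\Delta$-sequences.

Let $x\models p$. There is no filling $K+K'$, with both parts ordered like $\Q$, such that $\phi_i(x,y)$ is true on $K$ and false on $K'$. This follows from Lemma \ref{l_jump}(i), by dividing in the middle of $K$. Combining this with Lemma \ref{l_cross}, compactness gives $D\in p$, $N<\omega$ and $\Delta$ such that, in each direction $\alpha_i$:

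\smallskip
(a) for $x,x'\in D$, the pairs $(x,x')$ and $(x',x)$ are not both separated by infinite $\Delta$-sequences;

(b) for $x\in D$, no infinite $\Delta$-sequence has $N$ terms satisfying $\phi_i(x,y)$ followed by $N$ terms satisfying $\neg\phi_i(x,y)$.

\smallskip\noindent
These properties persist when $\Delta$ is enlarged. We claim that for large enough $\Delta$ we also have:

\smallskip
(c) for any infinite $\Delta$-sequences $K_1,\ldots,K_n$ in the respective directions, there is $x\in D$ such that each $K_i$ has $N$ terms satisfying $\neg\phi_i(x,y)$ followed by $N$ terms satisfying $\phi_i(x,y)$.

\smallskip\noindent
If not, then by compactness (c) fails for some fillings $K_i$ indexed by $\omega_1$. Apply Fact \ref{f_cofin} to one direction at a time, over $A$ and the other sequences, including the terms inserted so far. We obtain subsequences $K_i'\subseteq K_i$ of length $2N$ which can all be inserted at once while keeping the family mutually indiscernible over $A$. Given finitely many parameters from $B$, an automorphism fixing them moves the first half of each $K_i'$ into $I_{\alpha_i}$ and the second half into $J_{\alpha_i}$. Take the parameters to be those of $D$. The preimage of $a$ then satisfies (c), a contradiction.

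For $x,x'\in D$, put $x<_ix'$ if some infinite $\Delta$-sequence in direction $\alpha_i$ separates $(x,x')$. This relation is invariant over the finitely many parameters of $D$ and $\Delta$, so it is definable by $\omega$-categoricity. It is asymmetric by (a). If $K$ separates $(x,x')$ and $x''\in D$, then $\phi_i(x'',y)$ is constant on an infinite subsequence of $K$, which separates $(x,x'')$ or $(x'',x')$. So $<_i$ is a strict weak order. It is non-empty: by the same use of automorphisms and compactness, an infinite filling has a realisation of $p$ inside it and another outside it.

(i) By compactness, $(x_i,x_i')$ is separated by a $\Delta$-sequence $K_i^1+K_i^2+K_i^3$ with all three parts infinite. Apply (c) to the $K_i^2$ to get $x$. By (b), $\phi_i(x,y)$ is false on all but finitely many terms of $K_i^1$, and true on all but finitely many terms of $K_i^3$. Hence $x_i<_ix<_ix_i'$.

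(ii) Let $x$ be $<_i$-maximal in $F$, let $x'$ be $<_i$-minimal in $F'$, and let $K$ witness $x<_ix'$. If $\phi_i(z,k)$ failed for some $z\in F$ and infinitely many $k\in K$, we would have $x<_iz$. Similarly, for $z'\in F'$, $\phi_i(z',k)$ holds for only finitely many $k\in K$. So all but finitely many terms of $K$ will do.
\end{proof}

\begin{prop}\label{p_local}
Assume that $T$ is $\omega$-categorical. Let $X$ be an infinite $M$-definable set and $\psi(x,y)\in L(M)$. There is a non-realised type $q$ on $X$ over $M$ such that $\{b\in M:\psi(x,b)\in q\}$ is definable.
\end{prop}
\begin{proof}
Name the parameters of $X$ and $\psi$, and construct $\bar\phi$ as above. We look for a proper definable ideal $\I$ of subsets of $X$, containing the finite sets and invariant over a finite set, with the following property:

\smallskip
$(*)$ for some $N$ there are no $b_1,\ldots,b_N$ such that, for every $i\leq N$, the set $\bigwedge_{j\leq i}\neg\psi(x,b_j)\wedge\bigwedge_{j>i}\psi(x,b_j)$ lies outside $\I$.

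\smallskip\noindent
This is enough. As $M$ is $\omega$-saturated, we may move the finite set into $M$. Apply Fact \ref{f_tree} to the space of types over $M$ which avoid $\I$. It gives a formula $W\notin\I$ over $M$ which no instance of $\psi$ cuts modulo $\I$. Let $q$ be any type which contains $W$ and avoids $\I$. Then $\psi(x,b)\in q$ if and only if $W\wedge\neg\psi(x,b)\in\I$, and this condition is definable.

If $\mu=0$, the ideal of finite sets satisfies $(*)$. So assume $\mu\geq1$. By maximality and compactness there are $\alpha_1,\ldots,\alpha_n$, with $n\geq1$, and $N$ such that $(\phi_{\alpha_1},\ldots,\phi_{\alpha_n},\psi)$ has no grid of sequences of length $N$. Take $D$ and the $<_i$ from Lemma \ref{l_orders}. Write $(e',e)_i$ for $\{x\in D:e'<_ix<_ie\}$, and choose $a_i\in D$ which is not $<_i$-maximal.

Let $\I_0$ consist of the definable subsets of $X$ which are disjoint from $D$. For $1\leq j\leq n$, put $O\in\I_j$ if there is $e>_ja_j$ such that
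\[O\cap(e',e)_j\in\I_{j-1}\quad\text{for all }e'\in(a_j,e)_j.\]
Each $\I_j$ is a definable ideal, invariant over a finite set, and $\I_{j-1}\subseteq\I_j$. The ideal $\I_1$ contains the finite sets. By Lemma \ref{l_orders}(i) and induction on $j$, no set $\bigcap_{i>j}(e_i',e_i)_i$ with $e_i'<_ie_i$ belongs to $\I_j$. In particular $\I=\I_n$ is proper.

We claim that, for finitely many sets $O_l\notin\I_j$, there are intervals $U_i^0<_i\cdots<_iU_i^N$, for each $i\leq j$, such that every $O_l$ meets every set $D\cap U_1^{t_1}\cap\cdots\cap U_j^{t_j}$. This is clear for $j=0$. For $j\geq1$, given any $e>_ja_j$, the definition of $\I_j$ provides $e'\in(a_j,e)_j$ such that $O_l\cap(e',e)_j\notin\I_{j-1}$ for all $l$. Repeating with $e'$ in place of $e$, we obtain intervals $U_j^N>_j\cdots>_jU_j^0$. Now apply the induction hypothesis to all the sets $O_l\cap U_j^t$.

Suppose that $(*)$ fails for this $N$, and apply the claim to the resulting $N+1$ sets. Choose one point in each of the finitely many intersections. By Lemma \ref{l_orders}(ii), for each $i$ and each $t<N$ there is an instance of $\phi_{\alpha_i}$ which is true on the chosen points of $U_i^0,\ldots,U_i^t$ and false on the others. These instances and $b_1,\ldots,b_N$ form a grid of sequences of length $N$ for $(\phi_{\alpha_1},\ldots,\phi_{\alpha_n},\psi)$, a contradiction.
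\end{proof}

\begin{thm}\label{th_omega}
Let $T$ be $\omega$-categorical and NIP.

(i) Let $M$ be the countable model, $A\subset M$ finite, and $Y$ an $A$-definable set. Let $\C\subseteq2^{Y(M)}$ be non-empty, closed, invariant under $\Aut(M/A)$, and of finite VC-dimension. Then some member of $\C$ is definable.

(ii) $T$ has property (N). Hence, over any model, every definable partial type and every non-forking formula extends to a complete definable type.
\end{thm}
\begin{proof}
(i) We use induction on the VC-dimension $d$ of $\C$. Recall that a relation on $M$ which is invariant over a finite set is definable. For $y\in Y(M)$, let $V_y=\{z\in\C:y\in z\}$. Let $E$ be the quotient of $Y$ by the definable relation $V_y=V_{y'}$. In the notation of Lemma \ref{l_drop}, $\dim\C=d$.

If $E$ is finite, then every member of $\C$ is invariant over $A$ together with a set of representatives for $E$, and so is definable. This covers the case $d=0$.

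Suppose that $E$ is infinite. The relation ``$V_e$ cuts the $d$-cell with code $y$'' is invariant over $A$, so it is defined by a formula $\psi(e,y)$. By Proposition \ref{p_local}, there is a non-realised type $q$ on $E$ whose $\psi$-part is definable over a finite set $A'\supseteq A$. Let $\mathcal D$ be an ultrafilter on $E(M)$ containing the sets in $q$. The set $\partial\C$ of Lemma \ref{l_drop}(ii) depends only on the $\psi$-part of $q$, so it is invariant over $A'$. It is closed, non-empty and of smaller VC-dimension. By induction it has a definable member.

(ii) Let $M$ be countable, and let $Z\subseteq S_x(M)$ be non-empty, closed and invariant over a finite set. Given $\phi(x,y)\in L$, the sets $\{b\in M:\phi(x,b)\in p\}$, for $p\in Z$, form a class as in (i). So one of them is definable. The types in $Z$ which give that set form a non-empty closed set, again invariant over a finite set. Treating all formulas in turn and intersecting, we find a definable type in $Z$.

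Apply this to the set of non-realised types on an infinite $M$-definable set. A quasi-order with no minimal element is infinite, so (N) holds over $M$. For an arbitrary model, work over a countable elementary submodel containing the parameters. The remaining assertions follow from Theorem \ref{th_main}.
\end{proof}

The class in Theorem \ref{th_omega}(i) is not assumed to come from a formula. It turns out that it always does.

\begin{cor}\label{cor_ext}
Let $M$ be a countable $\omega$-categorical NIP structure and $S\subseteq M^n$. Then $S$ is externally definable if and only if the family $\{g(S):g\in\Aut(M)\}$ has finite VC-dimension.
\end{cor}
\begin{proof}
If $S$ is externally defined by an instance of $\phi$, then so is every $g(S)$, and NIP bounds the VC-dimension.

For the converse we combine Theorem \ref{th_omega} with the majority vote argument of Moran and Yehudayoff \cite{MY}. The $\varepsilon$-net and $\varepsilon$-approximation theorems that we use are in \cite[Chapter 10]{Mat}. Let $\C$ be the closure of the orbit of $S$. It has finite VC-dimension $d$, as does $\{z\mathbin\triangle S:z\in\C\}$. So there is $r$ such that the latter family has a $\frac13$-net of size $r$ for every finitely supported probability measure.

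By Theorem \ref{th_omega}(i), every non-empty $r$-cell of $\C$ has a definable member. There are finitely many orbits of $r$-cells. Hence there is a uniformly definable family $\C_0\subseteq\C$ which meets every non-empty $r$-cell.

Let $Y_0\subset M^n$ be finite and let $\nu$ be a probability measure on $Y_0$. Some $z\in\C_0$ agrees with $S$ on a $\frac13$-net for $\nu$, and so $\nu(z\mathbin\triangle S)\leq\frac13$. By the minimax theorem, there is a finitely supported probability measure $\lambda$ on $\C_0$ such that $\lambda\{z:y\in z\mathbin\triangle S\}\leq\frac13$ for every $y\in Y_0$.

The dual family has VC-dimension bounded in terms of $d$. Taking a $\frac17$-approximation to $\lambda$, we find $z_1,\ldots,z_t\in\C_0$, with $t$ depending only on $d$, whose majority vote agrees with $S$ on $Y_0$. Such majority votes are instances of a single formula. By compactness, an instance of that formula over an elementary extension has trace $S$ on $M^n$.
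\end{proof}

We leave open whether every countable NIP theory with definable Skolem functions has (N), and whether every countable NIP theory which eliminates $\exists^\infty$ in $T^{eq}$ has (N).

\begin{thebibliography}{99}

\bibitem{AGJ} P.~And\'ujar Guerrero and W.~Johnson, \emph{Around definable types in $p$-adically closed fields}, arXiv:2208.05815.

\bibitem{BKS} M.~Bays, I.~Kaplan and P.~Simon, \emph{Density of compressible types and some consequences}, J. Eur. Math. Soc.

\bibitem{BK} G.~Boxall and C.~Kestner, \emph{The definable $(p,q)$-theorem for distal theories}, J. Symb. Log. 83 (2018).

\bibitem{BKR} G.~Boxall, C.~Kestner and T.~Rakotonarivo, \emph{Local definable $(p,q)$-theorem and a refinement}, arXiv:2610.21738.

\bibitem{CCT} X.~Chen, Y.~Cheng and B.~Tang, \emph{On the recursive teaching dimension of VC classes}, Advances in Neural Information Processing Systems 29 (2016).

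\bibitem{CK} A.~Chernikov and I.~Kaplan, \emph{Forking and dividing in NTP$_2$ theories}, J. Symb. Log. 77 (2012).

\bibitem{CotStar} S.~Cotter and S.~Starchenko, \emph{Forking in VC-minimal theories}, J. Symb. Log. 77 (2012).

\bibitem{Dol} A.~Dolich, \emph{Forking and independence in o-minimal theories}, J. Symb. Log. 69 (2004).

\bibitem{GH} V.~Guingona and C.~D.~Hill, \emph{On a common generalization of Shelah's 2-rank, dp-rank, and o-minimal dimension}, Ann. Pure Appl. Logic 166 (2015).

\bibitem{Hodges} W.~Hodges, \emph{Model theory}, Cambridge University Press, 1993.

\bibitem{Kap} I.~Kaplan, \emph{A definable $(p,q)$-theorem for NIP theories}, Adv. Math. 436 (2024); arXiv:2210.04551.

\bibitem{Las} M.~C.~Laskowski, \emph{Forking and invariant types in monadic NIP theories}, arXiv:2609.25129.

\bibitem{Mat} J.~Matou\v sek, \emph{Lectures on discrete geometry}, Springer, 2002.

\bibitem{MY} S.~Moran and A.~Yehudayoff, \emph{Sample compression schemes for VC classes}, J. ACM 63 (2016).

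\bibitem{Distal} P.~Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013).

\bibitem{Guide} P.~Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Linear} P.~Simon, \emph{Linear orders in NIP structures}, Adv. Math. 393 (2021); arXiv:1807.07949.

\bibitem{SS} P.~Simon and S.~Starchenko, \emph{On forking and definability of types in some dp-minimal theories}, J. Symb. Log. 79 (2014); arXiv:1407.0222.

\end{thebibliography}

\end{document}
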